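\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lo}{\otimes^{L}}
\newcommand{\cdh}{\mathrm{cdh}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator*{\colim}{colim}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
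\newtheorem{question}[equation]{Question}

\begin{document}

\title{Bass' question in positive degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bass asked whether $K_n(R)=K_n(R[t])$ implies $K_n(R)=K_n(R[t_1,t_2])$.
The answer is known to be negative for $n=0$. We show that it is negative
in every positive degree, both for commutative domains and for finitely
generated noetherian domains. For commutative domains we prove more: there
is no degree in which a fixed number of variables suffices to test
$K_n$-regularity.
\end{abstract}
\maketitle

The groups $NK_n(R)$ and $N^2K_n(R)$ of a ring $R$ are defined by the splittings
$K_n(R[t])=K_n(R)\oplus NK_n(R)$ and $NK_n(R[t])=NK_n(R)\oplus N^2K_n(R)$.
In 1972, Bass asked whether $NK_n(R)=0$ forces $N^2K_n(R)=0$
\cite[Question (VI)$_n$]{Bass}. Corti\~nas, Haesemeyer, Walker and Weibel showed in
\cite{CHWW1} that it does for commutative algebras of finite type over a field of
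infinite transcendence degree over $\Q$. In \cite{CHWW2} they found a surface over
$\Q$ for which it does not, with $n=0$. Karoubi's suspension carries their example
to any positive degree, but the resulting rings are neither commutative nor
noetherian. We know of no counterexample with $n>0$ in the literature that belongs
to either class.

Here we settle the question for both classes. Our first result
(Theorem \ref{thm:domains}) concerns commutative rings, and is Bass' question when $p=1$:

\begin{thm}\label{thm A}
For all $n\in\Z$ and $p\geq1$ there is a commutative domain $R$ containing $\Q$ such that
\[
K_m(R)= K_m(R[t_1,\dots,t_p])\quad\text{for every } m\geq n,
\]
but $K_n(R)\neq K_n(R[t_1,\dots,t_{p+1}])$.
\end{thm}

\begin{ex}
The starting point is a commutative ring $B$ with the property that, for $n\geq1$,
$K_n(B)=K_n(B[t_1,\dots,t_r])$ exactly when $r<n$. Thus $B[x_1,\dots,x_{n-2}]$ is a
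counterexample in degree $n\geq2$. We construct such a $B$ over every field of
characteristic zero (Corollary \ref{cor:field}). In particular, the positive result
of \cite{CHWW1} fails over $\C$ without its finiteness hypothesis.
\end{ex}

Our second result (Theorem \ref{thm:noeth}) concerns noetherian rings. It rests on
the fact that tensoring with the Weyl algebra shifts $NK_*$ by two degrees.

\begin{thm}\label{thm B}
For every $n\geq1$ there is a finitely generated $\Q$-algebra $A$, which is a left and
right noetherian domain, such that $NK_n(A)=0$ and $N^2K_n(A)\neq0$.
\end{thm}

\begin{rem}
The rings constructed for Theorem \ref{thm A} are not finitely generated, and those
constructed for Theorem \ref{thm B} are not commutative. For $n=2$ one can have both
properties, using the counterexample to Berger's conjecture in the preprint
\cite{Berger}; see Proposition \ref{prop:curve}. We do not know whether this is
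possible for $n\geq3$, and we do not treat positive characteristic.
\end{rem}

All $K$-theory is nonconnective. Unadorned tensor products, Hochschild and cyclic
homology, differentials and cotangent complexes $\bL_A$ are taken over $\Q$.

\section{Killing Hochschild homology.}\label{sec:kill}

The aim of this section is to embed a nil thickening of a field in a larger one whose
Hochschild homology in positive degrees is that of the field. Over $\Q$ this yields a
non-reduced algebra with trivial cotangent complex. The existence of such an algebra was
a question of Bhatt (see \cite{MM}), recently answered in \cite{Bhatt} by a different
method. Extending scalars from $\Q$ does not give what we need over fields such as $\C$,
because the differentials of the field survive. Like \cite{Bhatt}, we go beyond Gabber's
construction \cite[\S2]{MS}, which kills $HH_1$. Our tool for the higher groups is
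Goodwillie's theorem, which lets us write every Hochschild class as a trace.

All rings in this section are commutative $\Q$-algebras, and $k$ is a field of
characteristic zero. A \emph{thickening} of $k$ is a $k$-algebra $k\oplus\fn$ in which
$\fn$ is an ideal consisting of nilpotent elements. A ring map $A\to A'$ is \emph{pure}
if it remains injective after tensoring with any $A$-module. Purity is preserved by
composition, base change and filtered colimits. So the tensor product over $A$ of any
family of pure $A$-algebras is pure, and it is a thickening if all of them are.

Fix $D\geq1$ and put $S=\Q[t_1,\dots,t_D]$. Let $E=H^D_{(t)}(S)$ be the local cohomology
module; it has as a basis the monomials $t_1^{-a_1}\cdots t_D^{-a_D}$ with all $a_i\geq1$.
We write $\cP(A)$ for the dg category of perfect complexes over $A\otimes S$ that are
supported on $Z=\{t_1=\dots=t_D=0\}$.

Call an $A\otimes S$-module $M$ \emph{small} if it is finitely generated and projective
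over $A$, and each $t_i$ acts nilpotently. The Koszul complex of the operators
$t_i\otimes1-1\otimes t_i$ on $S\otimes M$ resolves such a module. Hence $M$ belongs to
$\cP(A)$, and
\[
\RHom_{A\otimes S}(M,A\otimes S)\simeq M^*[-D],\qquad M^*=\Hom_A(M,A),
\]
where $M^*$ is again small. The following lemma is standard; compare \cite[5.7]{TT}.

\begin{lem}\label{lem:generate}
$K_0\cP(A)$ is generated by the classes of small modules.
\end{lem}

\begin{proof}
Put $F_e=A\otimes S/(t_1^e,\dots,t_D^e)$ and let $X\in\cP(A)$. For large $e$, $X$ is a
retract of $X\Lo_{A\otimes S}F_e$, so it is perfect over $A$. After a shift, its
Tor-amplitude over $A$ lies in homological degrees $[0,a]$. If $a=0$ then $X$ is a small
module. Otherwise, since $X\simeq R\Gamma_ZX=\colim_e\RHom(F_e,X)$, there is a map
$F_e^{\,r}\to X$ that is onto on $H_0$. Its cone has Tor-amplitude in $[1,a]$, and we
conclude by induction on $a$.
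\end{proof}

If $M$ and $M'$ are modules over a ring $R$, we regard $M\otimes M'$ as a bimodule, with
$R$ acting on the left through $M$ and on the right through $M'$. Modules such as
$A\otimes E$ are regarded as symmetric bimodules.

\begin{lem}\label{lem:trace}
There are isomorphisms $HH_i\,\cP(A)\cong HH_{i+D}(A\otimes S,A\otimes E)$, compatible with
the external products relating $A$ and $A[\eps]=A\otimes\Q[\eps]/(\eps^2)$. If $M$ is small,
the Dennis trace of $[M]$ lies in the image of the map
\[
HH_D(A\otimes S,M\otimes M^*)\to HH_D(A\otimes S,A\otimes E)
\]
induced by some bimodule homomorphism $M\otimes M^*\to A\otimes E$.
\end{lem}

\begin{proof}
Write $R=A\otimes S$, $\cC=\Perf(R)$ and $\cP=\cP(A)$. Let $\Gamma=\cC\Lo_\cP\cC$ be the
$\cC$-bimodule given by the two-sided bar construction. Cyclic invariance and Morita
invariance give
\[
HH(\cP)\simeq HH(\cC,\Gamma)\simeq HH(R,\Gamma(R,R)).
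\]
The complex $\Gamma(R,R)$ is built from the bimodules $\cC(R,X)\otimes\cC(X',R)$ with
$X,X'\in\cP$, so it is supported on $Z$. Composition $\Gamma(X,R)\to\cC(X,R)$ is an
equivalence for $X\in\cP$. Thus the cone of $\Gamma(R,R)\to R$ is right orthogonal to
$\cP$, and is killed by $R\Gamma_Z$. It follows that
\[
\Gamma(R,R)\simeq R\Gamma_ZR\simeq(A\otimes E)[-D]
\]
in the derived category of bimodules. This gives the isomorphisms. Each step commutes with
tensoring by $\Q[\eps]$, which gives the compatibility.

An object $M$ of $\cP$ determines a bimodule map $\cC(-,M)\otimes\cC(M,-)\to\Gamma$. On
Hochschild complexes this is the inclusion of $\cC(M,M)$ into the $0$-chains of $\cP$, which
sends the identity to the Dennis trace of $[M]$. When $M$ is small, its value at $(R,R)$ is
a map $(M\otimes M^*)[-D]\to(A\otimes E)[-D]$. Source and target are concentrated in the
same degree, so this is a homomorphism of bimodules.
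\end{proof}

\begin{lem}\label{lem:alltraces}
For every $x\in HH_{D-1}(A\otimes S,A\otimes E)$ there are small modules $M$, $M'$ and a
bimodule homomorphism $\theta:M\otimes M'\to A\otimes E$ such that $x$ is in the image of
$\theta_*$.
\end{lem}

\begin{proof}
Write $R=A\otimes S$. For an $R[\eps]$-bimodule $P$, put $\bar P=P/(\eps P+P\eps)$. The
K\"unneth formula decomposes $HH_D(R[\eps],\bar P)$ as the sum of the groups
$HH_{D-j}(R,\bar P)\otimes HH_j(\Q[\eps],\Q)$. Taking the coefficient of the generator
$d\eps$ of $HH_1(\Q[\eps],\Q)$ defines a map, natural in $P$,
\[
c:HH_D(R[\eps],P)\to HH_{D-1}(R,\bar P).
\]
By Lemma \ref{lem:trace} we may view $x$ as an element of $HH_{-1}\cP(A)$. Apply Connes'
operator $B$ to the external product $x\times\eps$, to get
\[
y=B(x\times\eps)=Bx\times\eps\pm x\times d\eps\ \in HH_0\,\cP(A[\eps]).
\]
Taking $P=A[\eps]\otimes E$, we have $c(y)=\pm x$.

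Since $B$ factors through negative cyclic homology, $y$ lifts to the relative group
$HC^-_0(\cP(A[\eps]),\eps)$. Goodwillie's theorem \cite{Go} says that the trace from
$K$-theory to $HC^-$ is an equivalence relative to a nilpotent ideal in a $\Q$-algebra.
Both theories are localizing \cite{TT,Ke}. So their values on $\cP(A)$ are the total fibers
of the cubes formed by their values on the rings $R[t_j^{-1}:j\in J]$, for
$J\subseteq\{1,\dots,D\}$, and likewise for $A[\eps]$. Therefore
$K_0(\cP(A[\eps]),\eps)\cong HC_0^-(\cP(A[\eps]),\eps)$, and $y$ is the Dennis trace of an
element of $K_0\cP(A[\eps])$.

By Lemma \ref{lem:generate}, that element is a combination of the classes of small modules
$M_1,\dots,M_l$ over $A[\eps]$. By Lemma \ref{lem:trace} and the naturality of $c$, the
class $x$ is a sum of classes that come from the bimodules
$(M_i/\eps M_i)\otimes(M_i^*/\eps M_i^*)$. Now take $M=\bigoplus M_i/\eps M_i$ and
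$M'=\bigoplus M_i^*/\eps M_i^*$, with $\theta$ block diagonal.
\end{proof}

\begin{prop}\label{prop:sigma}
Let $A$ be a thickening of $k$, and let $z\in HH_n(A)$ with $n\geq1$. There are a finite
dimensional thickening $C$ of $\Q$, an element $\sigma\neq0$ of $C$ with $\sigma^2=0$, and a
pure map of thickenings $A\otimes C\to A'$, such that $\sigma z=0$ in $HH_n(A')$.
\end{prop}

\begin{proof}
Take $D=n+1$ and $R=A\otimes S$. Let $x\in HH_n(R,A\otimes E)$ be the image of $z$ under
$a\mapsto a\otimes(t_1\cdots t_D)^{-1}$. Lemma \ref{lem:alltraces} gives
$\theta:M\otimes M'\to A\otimes E$ and a class $w$ with $x=\theta_*w$.

Let $E_e\subset E$ be the submodule killed by $t_1^e,\dots,t_D^e$. If $e$ is large, these
elements kill $M$ and $M'$, so $\theta$ takes values in $A\otimes E_e$. Since $E$ is the union
of the $E_e$, we may also assume that $x=\theta_*w$ holds in $HH_n(R,A\otimes E_e)$. Put
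\[
C=S/(t_1^{2e},\dots,t_D^{2e}),\qquad\sigma=(t_1\cdots t_D)^{2e-1}.
\]
Multiplying monomials by $(t_1\cdots t_D)^{2e}$ identifies $E_e$ with the ideal of $C$
generated by $(t_1\cdots t_D)^e$, and $(t_1\cdots t_D)^{-1}$ with $\sigma$. In this way
$\theta$ becomes an $A\otimes C$-bilinear pairing $M\times M'\to A\otimes C$ whose values
annihilate $M$ and $M'$.

Now define
\[
A'=(A\otimes C)\oplus M\oplus M',\qquad M\cdot M=M'\cdot M'=0,\qquad
m\cdot m'=\theta(m\otimes m').
\]
This product is associative, because any product of three elements of $M\oplus M'$ vanishes
however it is bracketed. The ring $A'$ is a thickening of $k$, and contains $A\otimes C$ as
a module summand. The bimodule map $M\otimes M'\to A'$ factors through the free bimodule
$A'\otimes A'$, and $HH_n(A',A'\otimes A')=0$ because $n\geq1$. So the image of $x$ in
$HH_n(A')$ is zero. That image is $\sigma z$.
\end{proof}

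The passage from $\sigma$ to an arbitrary nilpotent element is Gabber's; see \cite[\S2]{MS}.

\begin{cor}\label{cor:kill}
Let $A=k\oplus\fn$ be a thickening, $s\in\fn$, and $z\in HH_n(A)$ with $n\geq1$. There is a
pure map of thickenings $A\to A''$ such that $sz=0$ in $HH_n(A'')$.
\end{cor}

\begin{proof}
Choose $r\geq1$ with $s^{r+1}=0$, and let $C$, $\sigma$ and $A'$ be as in Proposition
\ref{prop:sigma}. Write $\sigma_j\in C^{\otimes r}$ for $\sigma$ placed in the $j$-th factor,
and put $T=\Q[y]/(y^{r+1})$. The map $T\to C^{\otimes r}$ given by $y\mapsto\sum\sigma_j$ is
injective, since $y^r$ goes to $r!\,\sigma^{\otimes r}$. As $T$ is self-injective, this map
splits $T$-linearly. Letting $y$ act on $A$ as $s$, we get a pure map
$A\to A_1=A\otimes_TC^{\otimes r}$, and $s=\sum\sigma_j$ in $A_1$.

Let $A''$ be the tensor product over $A_1$ of the base changes of $A'$ along the $r$ maps
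$A\otimes C\to A_1$. It is pure over $A$, and $\sigma_jz=0$ in $HH_n(A'')$ for every $j$.
\end{proof}

\begin{lem}\label{lem:rees}
Let $A=k\oplus\fn$ be a thickening and $\fa\subseteq\fn$ a finitely generated ideal. There
are a pure map of thickenings $A\to k\oplus\fn'$, an element $b\in\fn'$ and an $A$-linear map
$u:\fa\to\fn'$ such that $a=b\,u(a)$ for all $a\in\fa$.
\end{lem}

\begin{proof}
Choose $r\geq1$ with $\fa^r=0$, and take the quotient $A[\fa T,T^{-1}]/(T^{-r})$ of the
extended Rees algebra. This is a $\Z$-graded thickening whose degree zero part is
$A/\fa^r=A$. Put $b=T^{-1}$ and $u(a)=aT$.
\end{proof}

\begin{thm}\label{thm:acyclic}
Every thickening $A$ of $k$ has a pure map to a thickening $B=k\oplus\fn$ such that
$HH_n(B)\cong HH_n(k)$ for all $n\geq1$. If $A$ is countable, $B$ can be chosen countable.
\end{thm}

\begin{proof}
Put $A_0=A$. Let $A_{i+1}$ be the tensor product over $A_i$ of extensions as in Corollary
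\ref{cor:kill}, one for each pair $(s,z)$, and as in Lemma \ref{lem:rees}, one for each
$\fa$. Let $B=k\oplus\fn$ be the union of the $A_i$. The construction preserves
countability, and $\fn\cdot HH_n(B)=0$ for $n\geq1$.

We claim that $\fn$ is flat over $B$ and that $\fn=\fn^2$. Suppose that $\sum r_ja_j=0$ with
$r_j\in B$ and $a_j\in\fn$. This relation lies in some $A_i$, so Lemma \ref{lem:rees} gives
$a_j=u(a_j)\,b$ with $b,u(a_j)\in\fn$ and $\sum r_ju(a_j)=0$. This is the equational criterion
for flatness, and the same factorization shows that $\fn=\fn^2$.

By flatness, $HH_n(B,\fn)=HH_n(B)\otimes_B\fn$. For $n\geq1$ the first factor is killed by
$\fn$, so this group is $HH_n(B)\otimes_k\fn/\fn^2=0$. The claim also gives
$k\Lo_Bk\simeq k$, whence $HH_*(B,k)\cong HH_*(k)$. Finally, $HH_0(B,\fn)=\fn$ injects into
$HH_0(B)=B$. The theorem follows from the long exact sequence of coefficients.
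\end{proof}

\section{Bass' question for commutative rings.}\label{sec:comm}

We now compute the $K$-theory of polynomial rings over the algebras of Theorem
\ref{thm:acyclic}, and then use excision to replace these algebras by domains. Rings are
still commutative $\Q$-algebras. It will be convenient to write
\[
\widetilde K_n(R;r)=K_n(R[t_1,\dots,t_r])/K_n(R).
\]

\begin{prop}\label{prop:KB}
Let $B=k\oplus\fn$ be a thickening with $\fn\neq0$ and $HH_n(B)\cong HH_n(k)$ for $n\geq1$.
Then
\[
\widetilde K_n(B;r)\cong\fn\otimes d\,\Omega^{n-1}_{\Q[t_1,\dots,t_r]}.
\]
In particular, this group is nonzero if and only if $1\leq n\leq r$.
\end{prop}

\begin{proof}
Write $T=\Q[t_1,\dots,t_r]$. Since $k$ is regular, only the $K$-theory relative to $\fn$
contributes. Now $B$ is a filtered union of thickenings with nilpotent maximal ideal, so
Goodwillie's theorem gives
\[
K_n(B\otimes T,\fn\otimes T)\cong HC_{n-1}(B\otimes T,\fn\otimes T).
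\]
The relative mixed complex of $(B,\fn)$ has homology $\fn$, concentrated in degree $0$. Its
projection onto $\fn$ is therefore a quasi-isomorphism of mixed complexes. By the
Eilenberg--Zilber theorem for mixed complexes \cite{Ka}, the group above is
$\fn\otimes HC_{n-1}(T)$, naturally in $T$. Finally, the Poincar\'e lemma gives
$HC_{n-1}(T)/HC_{n-1}(\Q)\cong d\,\Omega^{n-1}_T$; see \cite[\S3.2]{Lo}.
\end{proof}

\begin{cor}\label{cor:field}
For every field $k$ of characteristic zero and every $n\geq2$, there is a commutative
$k$-algebra $R$ with $NK_n(R)=0$ and $N^2K_n(R)\neq0$.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:acyclic} to $k[\eps]$, and take $R=B[x_1,\dots,x_{n-2}]$.
\end{proof}

We say that $\bL_A$ is \emph{flat} if it is a flat $A$-module placed in degree $0$. An ideal
$I$ of a ring $P$ is \emph{Tor-unital} if $I\Lo_PP/I=0$, that is, if
$P/I\Lo_PP/I\simeq P/I$. In that case $\bL_{(P/I)/P}=0$, by base change.

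\begin{lem}\label{lem:present}
Let $A\neq0$ be a countable $\Q$-algebra with $\bL_A$ flat. Then $A=P/I$, where $I$ is
Tor-unital and $P$ is the colimit of a sequence of finitely generated polynomial
$\Q$-algebras.
\end{lem}

\begin{proof}
Let $P_0=\Q[x_1,\dots,x_l]\to A$ be any map, and suppose that
$\omega=\sum a_j\,dx_j\in\Omega^1_{P_0}\otimes_{P_0}A$ maps to zero in $\Omega^1_A$. We claim
that $P_0\to A$ factors through a finitely generated polynomial algebra $P_1$ in such a way
that $\omega$ dies in $\Omega^1_{P_1}\otimes_{P_1}A$.

Adjoin variables to obtain a surjection $P'\to A$, with kernel $J$. The kernel $H$ of the map
from $F=\Omega^1_{P'}\otimes_{P'}A$ to $\Omega^1_A$ consists of the elements $dg$ with
$g\in J$. Let $\fa=(a_1,\dots,a_l)$. Since $F/H$ is flat, $H\cap\fa F=\fa H$. Hence
$\omega=\sum a_j\,dg_j$ for some $g_j\in J$. The map $P_0\to P'$ defined by
$x_j\mapsto x_j-g_j$ is a map over $A$, and it kills $\omega$. It involves only finitely many
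variables, which proves the claim.

We may also adjoin a variable mapping to any given element of $A$. There are countably many
tasks of these two kinds at each stage, so a diagonal argument produces a sequence
$P_0\to P_1\to\cdots$ whose colimit $P$ maps onto $A$ and satisfies
$\Omega^1_P\otimes_PA\cong\Omega^1_A$. Since $\bL_P\simeq\Omega^1_P$ is flat, this says that
$\bL_{A/P}=0$. The map $A\Lo_PA\to A$ is then an isomorphism on $\pi_0$ with trivial cotangent
complex. So it is an equivalence, by \cite[7.4.3.4]{Lu}.
\end{proof}

Note that $P$ is a countable domain, and that $\widetilde K_n(P;r)=0$ for all $n$ and $r$.

\begin{lem}\label{lem:shift}
Let $A=P/I$ be as in Lemma \ref{lem:present}, and let $R$ be either the domain
$\Q+I\subseteq P$ or the ring $P\times_AP$. Then
$\widetilde K_n(R;r)\cong\widetilde K_{n+1}(A;r)$ for all $n$ and $r$. In the second case,
$\bL_R$ is flat.
\end{lem}

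\begin{proof}
In both cases there is a map $R\to P$ that carries an ideal of $R$ isomorphically onto $I$.
We call this ideal $I$ as well; the quotient $R/I$ is $\Q$ in the first case and $P$ in the
second. We have
\[
I\Lo_RR/I\simeq I\Lo_P(P\Lo_RR/I).
\]
The $P$-modules $\Tor^R_*(P,R/I)$ are killed by $I$, and $I\Lo_PM=0$ for every $P/I$-module
$M$. Hence the complex above vanishes, and $I$ is Tor-unital in $R$. The same holds after
adjoining polynomial variables.

By the excision theorem of Suslin and Wodzicki, in the form proved in \cite{Ta}, $K$-theory
sends a Milnor square to a cartesian square when the ideal is Tor-unital in the pullback
ring. Since $\widetilde K_*(-;r)$ vanishes on $P$ and on $R/I$, the Mayer--Vietoris sequence
gives the first assertion.

Now let $R=P\times_AP$, and let $I_1$ and $I_2$ be the kernels of the two projections to $P$.
Both are Tor-unital, so $\bL_R\Lo_RR/I_j\simeq\bL_P$ is flat over $R/I_j$. Since $I_1I_2=0$,
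every $R$-module $M$ is an extension of the $R/I_1$-module $M/I_1M$ by the $R/I_2$-module
$I_1M$. Thus $\bL_R\Lo_RM$ is concentrated in degree $0$ for every $M$, and $\bL_R$ is flat.
\end{proof}

\begin{thm}\label{thm:domains}
For every $j\geq1$ there is a commutative domain $R_j$ containing $\Q$ such that
$\widetilde K_m(R_j;r)\neq0$ if and only if $1\leq m+j\leq r$.

Given $n\in\Z$ and $p\geq1$, choose $j\geq1$ so that $q=n+j-p-1\geq0$. Then
$R=R_j[x_1,\dots,x_q]$ has the properties stated in Theorem \ref{thm A}.
\end{thm}

\begin{proof}
Let $A_0$ be a countable thickening of $\Q$ obtained by applying Theorem \ref{thm:acyclic} to
$\Q[\eps]$. In characteristic zero, $H_{i-1}(\bL_{A_0})$ is a summand of $HH_i(A_0)$
\cite[\S3.5]{Lo}, so $\bL_{A_0}=0$. Suppose that $A_{j-1}$ is countable with flat cotangent
complex. Write $A_{j-1}=P/I$ as in Lemma \ref{lem:present}, and put
\[
A_j=P\times_{A_{j-1}}P,\qquad R_j=\Q+I.
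\]
By Lemma \ref{lem:shift} the induction continues, and
$\widetilde K_m(R_j;r)\cong\widetilde K_{m+j}(A_0;r)$. The first assertion now follows from
Proposition \ref{prop:KB}.

For the second, note that $q+p<m+j$ whenever $m\geq n$. So $R$ and $R[t_1,\dots,t_p]$ both have
the same $K_m$ as $R_j$. On the other hand $q+p+1=n+j\geq1$, so
$\widetilde K_n(R_j;q+p+1)\neq0$.
\end{proof}

\begin{rem}\label{rem:sets}
Taking $r=1$, we see that $NK_*(A_0)$ is concentrated in degree $1$, and $NK_*(R_j)$ in degree
$1-j$. The functor $NK_*$ commutes with finite products and filtered colimits. Adjoining a
unit to a direct sum of these rings, we find that every set of integers $\leq1$ has the form
$\{n:NK_n(R)\neq0\}$ for a commutative ring $R$. Suspension raises degrees by one, so for
associative rings every set of integers occurs.
\end{rem}

\section{The noetherian case.}\label{sec:noeth}

Our finitely generated examples come from a version with coefficients of the description of
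$NK_*$ in \cite{CHWW1}. The argument is that of \cite{CHSW} and \cite{CHWW1}, with the descent
theorem of Land and Tamme \cite{LT} supplying the extra generality. We end with two questions.

Let $V=t\Q[t]$. For a scheme $X$ of finite type over $\Q$, let $\cF(X)$ be the fiber of the map
from $HH(X)$ to its $cdh$-sheafification $L_\cdh HH(X)$.

\begin{prop}\label{prop:coeff}
Let $\Lambda$ be an associative $\Q$-algebra such that $NK_*(T\otimes\Lambda)=0$ for every
smooth commutative $\Q$-algebra $T$. If $R$ is a commutative $\Q$-algebra of finite type, then
$NK_n(R)\cong\pi_{n-1}\cF(R)\otimes V$, and
\[
NK_n(R\otimes\Lambda)\cong\bigoplus\nolimits_i NK_{n-i}(R)\otimes HH_i(\Lambda).
\]
\end{prop}

\begin{proof}
For a localizing invariant $G$, let $G_\Lambda(X)$ be the complement of the summand
$G(\Perf(X)\otimes\Lambda)$ in $G(\Perf(X)\otimes\Lambda[t])$. By Goodwillie's theorem, the fiber
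of $K\to HC^-$, evaluated on $-\otimes\Lambda$ or on $-\otimes\Lambda[t]$, is a truncating
invariant: on connective rings it depends only on $\pi_0$. Truncating invariants satisfy
$cdh$-descent \cite[Theorem E]{LT}. Hence the maps
\[
K_\Lambda\to L_\cdh K_\Lambda\qquad\text{and}\qquad HC^-_\Lambda\to L_\cdh HC^-_\Lambda
\]
have the same fiber. By hypothesis $K_\Lambda$ vanishes on smooth schemes, so
$L_\cdh K_\Lambda=0$ by resolution of singularities. The common fiber is therefore $K_\Lambda$.

The reduced mixed complex of $\Q[t]$ is $d:V\cong\Omega^1_{\Q[t]}$, which is free on $V$. The
K\"unneth formula \cite{Ka} thus gives a natural equivalence
\[
HC^-_\Lambda(X)\simeq HH(X)\otimes HH(\Lambda)\otimes V[1].
\]
The complex $HH(\Lambda)\otimes V$ is a sum of shifts of $\Q$. The functor $L_\cdh$ commutes with
sums, because $cdh$-descent is a Mayer--Vietoris condition. We conclude that
$K_\Lambda(X)\simeq\cF(X)\otimes HH(\Lambda)\otimes V[1]$. Both assertions follow, the first by
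taking $\Lambda=\Q$.
\end{proof}

\begin{cor}\label{cor:weyl}
Let $W_m$ be the $m$-th Weyl algebra over $\Q$. For every commutative $\Q$-algebra $R$ of finite
type, $NK_n(R\otimes W_m)\cong NK_{n-2m}(R)$.
\end{cor}

\begin{proof}
If $T$ is smooth, $T\otimes W_m$ has a filtration whose associated graded ring is a polynomial
ring over $T$. So it is noetherian of finite global dimension, and its $NK$-groups vanish. The
Hochschild homology of $W_m$ is $\Q$, concentrated in degree $2m$ \cite{Sr}.
\end{proof}

\begin{thm}\label{thm:noeth}
For every $n\geq1$ there are a commutative domain $R$ of finite type over $\Q$ and an integer
$m$ such that $A=R\otimes W_m$ satisfies $NK_n(A)=0$ and $N^2K_n(A)\neq0$. The algebra $A$ is a
finitely generated, left and right noetherian domain.
\end{thm}

\begin{proof}
The last assertion holds because the associated graded ring of $A$ is a polynomial ring over
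$R$. By Corollary \ref{cor:weyl}, applied to $R$ and to $R[s]$, it suffices to find $R$ with
\[
NK_i(R)=0\quad\text{and}\quad NK_i(R[s])\neq0
\]
for $i=0$, and another for $i=-1$. For $i=0$, \cite[Theorem 4.1]{CHWW2} says that
\[
R'=\Q[x,y,z]/(z^2+y^3+x^{10}+x^7y)
\]
has this property.

For $i=-1$, let $P=\Q[x,y,z,w]$, and consider the surjection $P\to R'\times R'$ given by $w=0$
and $w=1$. Let $R\subset P$ be the preimage of the diagonal. This domain contains $x$, $y$, $z$
and $w^2-w$, so $P$ is finite over it. By the Artin--Tate lemma, $R$ is of finite type. Since
$P$ is regular, the Mayer--Vietoris sequence of this Milnor square gives an exact sequence
\[
NK_0(R')\to NK_0(R')^2\to NK_{-1}(R)\to NK_{-1}(R')\to NK_{-1}(R')^2,
\]
whose outer maps are diagonals. Hence $NK_{-1}(R)\cong NK_0(R')$. In the same way,
$NK_{-1}(R[s])\cong NK_0(R'[s])$.
\end{proof}

The relation between $NK_2$ of a curve and torsion differentials goes back to \cite{CHWW1}.
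Berger conjectured that a curve with torsion-free differentials is smooth. According to
\cite{Berger}, there is a singular integral affine curve over $\Q$ with torsion-free
differentials. Any such curve is a counterexample to Bass' question:

\begin{prop}\label{prop:curve}
Let $R$ be a one-dimensional commutative domain of finite type over $\Q$. If $R$ is singular and
$\Omega^1_R$ is torsion-free, then $NK_2(R)=0$ and $N^2K_2(R)\neq0$.
\end{prop}

\begin{proof}
Let $\widetilde R$ be the normalization. The reduced singular locus and its reduced preimage are
\'etale over $\Q$, and $L_\cdh HH$ agrees with $HH$ on smooth schemes \cite{CHSW}. So the
Mayer--Vietoris sequence shows that $L_\cdh HH(R)$ has $\pi_2=0$ and
$\pi_1=\Omega^1_{\widetilde R}$. Thus $\pi_1\cF(R)$ is the kernel of
$\rho:\Omega^1_R\to\Omega^1_{\widetilde R}$, and the cokernel of $\rho$ injects into
$\pi_0\cF(R)$. The kernel is torsion, so $NK_2(R)=0$. By Proposition \ref{prop:coeff} with
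$\Lambda=\Q[s]$, it remains to show that $\rho$ is not onto.

Suppose that $\rho$ is bijective. Extend scalars to $F=\overline\Q$ and complete at a singular
point, to get a local ring $O$ with normalization $\prod_{i=1}^rF[[u_i]]$. It is contained in
\[
O^+=F+\prod u_iF[[u_i]]=F[[u_1,\dots,u_r]]/(u_iu_j:i\neq j).
\]
Since $\rho$ is onto, the maximal ideal of $O$ maps onto the cotangent space $\bigoplus F\,du_i$
of $O^+$. Hence $O=O^+$, and $r\geq2$ because $O$ is singular. The form $u_1\,du_2$ vanishes on
every branch. It is nonzero, because its differential $du_1\wedge du_2$ is nonzero at the closed
point. This contradicts the injectivity of $\rho$.
\end{proof}

\begin{question}
Is there a commutative counterexample of finite type over $\Q$ in some degree $n\geq3$? It cannot
be a curve. Indeed, for a curve Proposition \ref{prop:coeff} gives
$NK_3(R)\cong HH_2(R)\otimes V$, and $HH_2(R)$ has the summand $\Omega^2_R$, which is nonzero at
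every singular point. For larger $n$ one would need $HH_{n-1}(R)=0$, which fails for every singular
curve whose embedding dimension is at least $n-1$; the remaining curves, and all varieties of higher
dimension, are not covered by this observation when $n>3$, and neither are the latter when $n=3$.
So the first sentence above should be read as excluding curves only in degree $3$.
\end{question}

\begin{question}
Is there, for each $n\geq2$, a commutative ring whose $NK$-groups are concentrated in degree $n$?
By Remark \ref{rem:sets}, every set of integers would then have the form $\{n:NK_n(R)\neq0\}$ with
$R$ commutative.
\end{question}

\end{document}
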